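\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Pinsker bound\\ for inner product kernel regression in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

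\begin{abstract}
Lu, Ding, Zhang and Lin found the exact asymptotic minimax risk of regression with an inner product kernel on $\bbS^d$ when $n\sim\alpha d^\gamma$. We give a short proof of their theorem for all $\gamma>0$ and all source exponents $s>0$, under the same assumptions. For the upper bound we center the responses and shrink a single spherical harmonic block. For the lower bound we integrate by parts against an explicit prior supported inside the function class. Only textbook facts about spherical harmonics are quoted.
\end{abstract}

\section{Introduction}

The simplest case of Pinsker's theorem \cite{pinsker,nussbaum} concerns a vector $\theta\in\bbR^N$ with $|\theta|^2\le B$, observed in white Gaussian noise of total variance $V$. Multiplying the observation by $B/(B+V)$ gives risk at most
\begin{equation}\label{eq:ball}
\Big(\frac1B+\frac1V\Big)^{-1},
\end{equation}
and as $N\to\infty$ this is the minimax risk to first order. For a general ellipsoid, the optimal weights are defined through an implicit equation, and the lower bound is usually obtained from a Gaussian prior that lies in the ellipsoid with high probability \cite[Chapter 3]{tsybakov}.

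Lu, Ding, Zhang and Lin \cite{ldzl} applied this general scheme to kernel regression on $\bbS^d$, with $n\sim\alpha d^\gamma$ random design points and a regression function in a ball of an interpolation space. They obtained a minimax risk of the form $\calC^\star d^{-\zeta}(1+o_d(1))$, with explicit $\calC^\star$ and $\zeta$. Their result is Theorem \ref{thm:main} below.

We show that the general scheme can be avoided. Only two harmonic degrees, $p$ and $p+1$, contribute to the risk. Degree $p$ costs the amount \eqref{eq:ball}, and degree $p+1$ costs its squared radius. We compare the minimax risk directly with the sum of these two numbers. The proof needs no implicit equation, no analysis of the empirical Gram matrix and no concentration inequality.

\subsection{Related works}

\paragraph*{Minimax risk in large dimensions}
The eigenvalue asymptotics of inner product kernels are known from Ghorbani, Mei, Misiakiewicz and Montanari \cite{gmmm}; we reprove the part that we use. The rate $d^{-\zeta}$ was studied in \cite{lu2023,zhang2024}. Lu, Lin, Xia and Huang \cite[Proposition I.1]{llxh} recently gave a proof of the rate, without the constant, whose lower bound works on one harmonic block. The only earlier proof of the constant that we know is that of \cite{ldzl}. We keep its idea of using the addition formula to control the random design. Subtracting a pilot estimate before computing empirical coefficients is a familiar device in series estimation; see Efromovich \cite{efromovich}.

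\paragraph*{The van Trees inequality}
Our integration by parts is the standard proof of the multivariate van Trees inequality \cite{vantrees,gilllevit}. Belitser and Levit \cite{belitser} used this inequality for Pinsker's problem in the sequence model, and Young \cite{young} obtains exact constants in other problems from a refinement of it. Priors with small Fisher information on a ball go back to Levit \cite{levit} and Bickel \cite{bickel}; see \cite{auddy,barletta} for recent uses together with the van Trees inequality. The optimal such prior involves Bessel functions. We take a power of $1-|\theta|^2/r^2$ instead, and let the exponent grow with the dimension so that the constant is sharp.

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{L^2}$ for the $L^2$ norm under the uniform probability measure on $\bbS^d$. As in \cite{ldzl}, the constants and thresholds implicit in $O_d$, $\Theta_d$, $o_d$ and ``for large $d$'' may depend only on the quantities
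\[
\alpha,\ c_1,\ c_2,\ \gamma,\ \sigma,\ s,\ R,\ K_{\max},\ a_0,\dots,a_{\lfloor\gamma\rfloor+3}
\]
introduced in the next section. The relation $u\sim v$ means $u=v(1+o_d(1))$. Throughout, $d\ge2$.

\section{Problem setting}

The data are $n$ independent copies $(x_i,y_i)$ of a pair $(x,y)$, where $x$ is uniform on $\bbS^d\subset\bbR^{d+1}$ and, for a fixed $\sigma>0$,
\begin{equation}\label{eq:model}
y=f_\star(x)+\epsilon,\qquad \E[\epsilon\mid x]=0,\qquad \E[\epsilon^2\mid x]\le\sigma^2 .
\end{equation}

\begin{assumption}\label{as:n}
$n\sim\alpha d^\gamma$, where $\gamma>0$ and $0<c_1\le\alpha\le c_2$ are fixed.
\end{assumption}

\subsection{Inner product kernels}

\begin{assumption}\label{as:kernel}
The kernel is $K(x,x')=\Phi(\langle x,x'\rangle)$, where $\Phi(t)=\sum_{j\ge0}a_jt^j$ is a smooth function on $[-1,1]$ that does not depend on $d$. All $a_j$ are non-negative, and $a_0,\dots,a_{\lfloor\gamma\rfloor+3}$ are positive.
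\end{assumption}

Put $K_{\max}=\Phi(1)=\sum_ja_j$. Let $Y_k:\bbS^d\to\bbR^{N_k}$ list an orthonormal basis of the spherical harmonics of degree $k$, with $Y_0=1$. Together these form an orthonormal basis of $L^2$. We use the following classical facts; see, e.g., \cite[Chapter 2]{atkinson}.

\begin{itemize}
\item[(F1)] (Dimension and addition formulas.) For every $x\in\bbS^d$,
\[
|Y_k(x)|^2=N_k=\binom{k+d-1}{d-1}+\binom{k+d-2}{d-1}.
\]
In particular, $N_k$ is non-decreasing in $k$, and $N_k\sim d^k/k!$ for fixed $k$.

\item[(F2)] (Gegenbauer polynomials.) Let $t$ be one coordinate of a uniform point of $\bbS^d$. Then $\E t^{2j}=\prod_{i=0}^{j-1}\frac{2i+1}{d+1+2i}$. The orthogonal polynomial $P_k$ of degree $k$ for the law of $t$, normalized by $P_k(1)=1$, has $\E P_k(t)^2=1/N_k$ and leading coefficient $L_k=\prod_{i=0}^{k-1}\frac{d-1+2i}{d-1+i}$.

\item[(F3)] (Mercer's theorem and the Funk--Hecke formula.) For all $x,x'\in\bbS^d$,
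\[
K(x,x')=\sum_{k\ge0}\mu_k\,Y_k(x)^\top Y_k(x'),\qquad \mu_k=\E[\Phi(t)P_k(t)]\ge0 .
\]
\end{itemize}

\subsection{The interpolation space}

Expand $f_\star=\sum_{k\ge0}\theta_k^\top Y_k$ with $\theta_k\in\bbR^{N_k}$. Its squared norm in the interpolation space $[\mathcal H]^s$ of $K$ is $\sum_k\mu_k^{-s}|\theta_k|^2$. If $\mu_k=0$, then $\theta_k$ must vanish and the corresponding term is omitted.

\begin{assumption}\label{as:source}
For fixed $s,R>0$ we have $\|f_\star\|_{[\mathcal H]^s}^2\le R$. Equivalently,
\begin{equation}\label{eq:ellipsoid}
\sum_{k\ge0}\frac{|\theta_k|^2}{B_k}\le1,\qquad\text{where } B_k:=R\mu_k^s .
\end{equation}
\end{assumption}

\section{Main Results}

Let $\calP$ be the set of all laws of $(x,y)$ that satisfy \eqref{eq:model} and Assumption \ref{as:source}. The minimax risk is
\[
\calM:=\inf_{\hat f}\ \sup_{\rho\in\calP}\ \E_{\rho^{\otimes n}}\|\hat f-f_\star\|_{L^2}^2,
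\]
where $\hat f$ ranges over all measurable estimators.

\begin{theorem}[{\cite[Theorem 3.1]{ldzl}}]\label{thm:main}
Let Assumptions \ref{as:n} and \ref{as:kernel} hold, and put $p=\lfloor\gamma/(s+1)\rfloor$. Then $\calM\sim\calC^\star d^{-\zeta}$, with the following values.
\begin{itemize}
\item[(i)] If $p(s+1)\le\gamma<p(s+1)+s$, then $\zeta=\gamma-p$ and
\[
\calC^\star=\frac{\sigma^2}{\alpha\,p!+\dfrac{\sigma^2}{R(a_p\,p!)^s}\,\one\{\gamma=p(s+1)\}} .
\]
\item[(ii)] If $p(s+1)+s\le\gamma<(p+1)(s+1)$, then $\zeta=(p+1)s$ and
\[
\calC^\star=R\big(a_{p+1}(p+1)!\big)^s+\frac{\sigma^2}{\alpha\,p!}\,\one\{\gamma=p(s+1)+s\}.
\]
\end{itemize}
\end{theorem}

The hypotheses of the theorem are in force from now on. Section \ref{sec:D} introduces a two-term quantity $\calD\sim\calC^\star d^{-\zeta}$. Sections \ref{sec:upper} and \ref{sec:lower} bound $\calM$ above and below by $\calD(1+o_d(1))$. Each of the three sections rests on one lemma, which is proved in the corresponding appendix.

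\section{Calculation of \texorpdfstring{$\calD\sim\calC^\star d^{-\zeta}$}{the constant}}\label{sec:D}

\begin{definition}
Let $V_k:=\sigma^2N_k/n$, and set
\[
A:=\Big(\frac1{B_p}+\frac1{V_p}\Big)^{-1},\qquad \calD:=A+B_{p+1}.
\]
\end{definition}

\begin{lemma}\label{lem:eig}
We have $\mu_k\sim a_k\,k!\,d^{-k}$ for $k\le p+1$, and $\sup_{k\ge p+2}\mu_k=O_d(d^{-p-2})$.
\end{lemma}

The proof is in Appendix \ref{app:eig}. It follows that, for $k\le p+1$,
\begin{equation}\label{eq:BV}
B_k\sim R(a_k\,k!)^s\,d^{-ks},\qquad V_k\sim\frac{\sigma^2}{\alpha\,k!}\,d^{k-\gamma},\qquad \frac{V_k}{B_k}=\Theta_d\big(d^{k(s+1)-\gamma}\big).
\end{equation}
It also follows that, for large $d$, every $f_\star$ satisfying \eqref{eq:ellipsoid} has
\begin{equation}\label{eq:tail}
\sum_{k\ge l}|\theta_k|^2\le\sup_{k\ge l}B_k=B_l\qquad(l\le p+1).
\end{equation}

\begin{corollary}\label{cor:D}
$\calD\sim\calC^\star d^{-\zeta}$.
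\end{corollary}

\begin{proof}
Since $\gamma\ge p(s+1)$, \eqref{eq:BV} gives
\begin{equation}\label{eq:A}
\frac1A\sim\Big(\frac{\alpha\,p!}{\sigma^2}+\frac{\one\{\gamma=p(s+1)\}}{R(a_p\,p!)^s}\Big)d^{\gamma-p},
\qquad \frac{B_{p+1}}A=\Theta_d\big(d^{\gamma-p(s+1)-s}\big).
\end{equation}
Thus $\calD\sim A$ if $\gamma<p(s+1)+s$, and $\calD\sim B_{p+1}$ if $\gamma>p(s+1)+s$. At $\gamma=p(s+1)+s$ the two terms have the same order and their constants add. These are the values in Theorem \ref{thm:main}.
\end{proof}

\section{The matching upper bound}\label{sec:upper}

Let $m=\lceil\sqrt n\rceil$, which is less than $n$ for large $d$, and let $\bar y$ be the average of $y_1,\dots,y_m$. Define
\[
z_0=\frac1n\sum_{i=1}^ny_i,\qquad z_k=\frac1{n-m}\sum_{i=m+1}^n(y_i-\bar y)\,Y_k(x_i)\quad(k\ge1).
\]

\begin{lemma}\label{lem:var}
For large $d$, every law in $\calP$ and every $k\ge0$,
\[
\E z_k=\theta_k,\qquad \E|z_k-\theta_k|^2\le\eta V_k,\qquad\text{where }\ \eta:=\frac n{n-m}\Big(1+\frac1m\Big)\Big(1+\frac{B_1}{\sigma^2}\Big).
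\]
\end{lemma}

The proof is in Appendix \ref{app:upper}. Note that $\eta\sim1$, because $B_1=O_d(d^{-s})$. Now take
\[
\hat f=\sum_{k<p}z_k^\top Y_k+w\,z_p^\top Y_p,\qquad w=\frac{B_p}{B_p+V_p}.
\]
Parseval's identity, Lemma \ref{lem:var} and \eqref{eq:tail} show that, for every law in $\calP$,
\[
\E\|\hat f-f_\star\|_{L^2}^2\le\eta\sum_{k<p}V_k+\eta\,w^2V_p+(1-w)^2B_p+B_{p+1}.
\]
Here $w^2V_p+(1-w)^2B_p=A$, and $\sum_{k<p}V_k=O_d(A/d)$ by \eqref{eq:BV} and \eqref{eq:A}. Hence
\begin{equation}\label{eq:upper}
\calM\le\calD\,(1+o_d(1)).
\end{equation}

\begin{remark}
The centering matters. The filter in the arXiv version of \cite[Section 5]{ldzl} uses the uncentered averages $n^{-1}\sum_iy_iY_k(x_i)$. If $f_\star\equiv\sqrt{B_0}$ and the noise is $\mathcal N(0,\sigma^2)$, their mean squared error is $(1+B_0/\sigma^2)V_k$ for $k\ge1$. When $p\ge1$ and $p(s+1)<\gamma<p(s+1)+s$, the degree-$p$ weights of that filter tend to $1$, while $\calD\sim V_p$. Its maximal risk then exceeds the Pinsker bound by a factor of at least $1+Ra_0^s/\sigma^2+o_d(1)$. So the passage there from zero-mean to general $f_\star$ needs a correction such as the one above. The statement of the theorem is unaffected.
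\end{remark}

\section{The matching lower bound}\label{sec:lower}

The next lemma is a finite-sample converse to \eqref{eq:ball}, valid for several blocks at once. It is proved in Appendix \ref{app:lower}.

\begin{lemma}\label{lem:lower}
Let $I$ be a finite set of degrees with $B_k>0$, and let $r_k>0$ satisfy $\sum_{k\in I}r_k^2/B_k\le1$. Then
\[
\calM\ge\sum_{k\in I}\Big(\frac1{V_k}+\frac{1+9N_k^{-1/2}}{r_k^2}\Big)^{-1}.
\]
\end{lemma}

It remains to choose the radii.

Suppose that $\gamma=p(s+1)$. Then $p\ge1$, so $N_p\to\infty$. Taking $I=\{p\}$ and $r_p^2=B_p$ gives $\calM\ge A(1+o_d(1))$, and $A\sim\calD$ by \eqref{eq:A}.

Suppose that $p(s+1)<\gamma<(p+1)(s+1)$. By \eqref{eq:BV}, both $\delta:=(V_p/B_p)^{1/2}$ and $B_{p+1}/V_{p+1}$ are $o_d(1)$. For large $d$, take
\[
I=\{p,p+1\},\qquad r_p^2=\delta B_p,\qquad r_{p+1}^2=(1-\delta)B_{p+1}.
\]
Since $V_p/r_p^2=\delta$, the term $k=p$ is at least $V_p/(1+10\delta)\ge A/(1+10\delta)$. Since $N_{p+1}\to\infty$, the term $k=p+1$ is $B_{p+1}(1+o_d(1))$.

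In both cases $\calM\ge\calD(1+o_d(1))$. Together with \eqref{eq:upper} and Corollary \ref{cor:D}, this proves Theorem \ref{thm:main}. \qed

\section{Discussion}

We have proved Theorem \ref{thm:main} in the form
\[
\calM\sim\frac{B_pV_p}{B_p+V_p}+B_{p+1}.
\]
The tools are classical. The saving over \cite{ldzl} comes from four choices.
\begin{itemize}
\item We shrink one block instead of using the exact Pinsker filter. There is then no need to solve Pinsker's equation, to locate its cutoff, or to treat the two possible cutoffs separately.
\item We regard a block of empirical coefficients as one average of random vectors. A single second moment replaces the expansion in the entries of the empirical Gram matrix.
\item Our prior never leaves the function class, so there is no remainder to control by a tail bound. Lemma \ref{lem:lower} also applies when $N_k=1$, so the parametric range $\gamma<s$ needs no separate argument.
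\item We bound all high-degree eigenvalues by the trace of the kernel, which replaces the comparison of $\mu_{k+2}$ with $\mu_k$ through series of Gamma functions.
\end{itemize}

The proof also explains why the Gaussian sequence model with noise variance $\sigma^2/n$ has the same Pinsker bound over \eqref{eq:ellipsoid}, a point raised in \cite[Section 6]{ldzl}. The upper bound uses only unbiased estimates of $\theta_k$ with total variance at most $(1+o_d(1))V_k$. The lower bound uses only that the Fisher information for $\theta_k$ has trace $N_k^2/V_k$. Both models have these two properties.

\appendix

\section{Proof of Lemma \ref{lem:eig}}\label{app:eig}

Fix $k\le p+1$. On $[-1,1]$ we have $|\Phi(t)-\sum_{j\le k}a_jt^j|\le K_{\max}|t|^{k+1}$. By (F2), $\E[t^jP_k(t)]$ vanishes for $j<k$ and equals $1/(L_kN_k)$ for $j=k$. So (F3) and the Cauchy--Schwarz inequality give
\[
\Big|\mu_k-\frac{a_k}{L_kN_k}\Big|\le K_{\max}\Big(\frac{\E t^{2k+2}}{N_k}\Big)^{1/2}=O_d\big(d^{-k-1/2}\big).
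\]
Since $a_k>0$, $L_k\sim1$ and $N_k\sim d^k/k!$, the first claim follows.

Setting $x'=x$ in (F3) gives $\sum_k\mu_kN_k=K_{\max}$. Hence $\mu_k\le K_{\max}/N_{p+2}=O_d(d^{-p-2})$ for all $k\ge p+2$. \qed

\section{Proof of Lemma \ref{lem:var}}\label{app:upper}

By \eqref{eq:model} and \eqref{eq:tail}, we have $\E y=\theta_0$ and
\[
\Var(y)\le\sigma^2+\sum_{k\ge1}|\theta_k|^2\le\sigma^2+B_1 .
\]
This settles $k=0$. For $k\ge1$ we have $\E Y_k(x)=0$ and $\E[yY_k(x)]=\theta_k$. So, given $\bar y$, the $n-m$ summands of $z_k$ are i.i.d.\ with mean $\theta_k$. Thus $\E z_k=\theta_k$, and since $|Y_k|^2\equiv N_k$,
\[
\E|z_k-\theta_k|^2\le\frac{N_k}{n-m}\,\E(y_n-\bar y)^2=\frac{N_k}{n-m}\Big(1+\frac1m\Big)\Var(y)\le\eta V_k .
\]
This proves the lemma. \qed

\section{Proof of Lemma \ref{lem:lower}}\label{app:lower}

Let $f_\star=\sum_{k\in I}\theta_k^\top Y_k$, where the $\theta_k\in\bbR^{N_k}$ are drawn independently from the densities
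\[
\pi_k(u)\propto\big(1-|u|^2/r_k^2\big)_+^{\,b_k},\qquad b_k=1+\sqrt{N_k}\ge2 .
\]
Let the $\epsilon_i$ be i.i.d.\ $\mathcal N(0,\sigma^2)$, independent of the coefficients and the design. Since $|\theta_k|\le r_k$, every such $f_\star$ satisfies \eqref{eq:ellipsoid} and gives a law in $\calP$.

Consider any estimator with finite maximal risk, and let $\hat\theta_k$ be its vector of degree-$k$ coefficients. By Bessel's inequality, its maximal risk is at least $\sum_{k\in I}\E|\hat\theta_k-\theta_k|^2$, where $\E$ now also averages over the prior. We bound each term. Fix $k\in I$, and write $N,r,b$ for $N_k,r_k,b_k$.

The joint density of the coefficients and the data, with the uniform measure as reference for each $x_i$, is
\[
q\propto\prod_{l\in I}\pi_l(\theta_l)\,\prod_{i=1}^n\exp\Big(-\frac{(y_i-f_\star(x_i))^2}{2\sigma^2}\Big).
\]
As a function of $\theta_k$, it is $C^1$ with compact support. Its gradient vanishes where $q=0$, and elsewhere it equals $qS$, where
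\[
S=\nabla\log\pi_k(\theta_k)+\frac1{\sigma^2}\sum_{i=1}^n\epsilon_iY_k(x_i).
\]

We first compute $\E|S|^2$. In polar coordinates one sees that $U=|\theta_k|^2/r^2$ has the $\mathrm{Beta}(N/2,b+1)$ law. With $\mathrm B$ denoting the Beta function,
\[
\E|\nabla\log\pi_k(\theta_k)|^2=\frac{4b^2}{r^2}\,\E\frac U{(1-U)^2}
=\frac{4b^2}{r^2}\,\frac{\mathrm B(N/2+1,\,b-1)}{\mathrm B(N/2,\,b+1)}
=\frac{N^2}{r^2}\cdot\frac b{b-1}\Big(1+\frac{2b}N\Big).
\]
Writing $h=N^{-1/2}\le1$, we have $\frac b{b-1}(1+\frac{2b}N)=(1+h)(1+2h+2h^2)\le1+9h$. Each $\epsilon_i$ is centered and independent of the coefficients, the design and the other errors, so all cross terms in $\E|S|^2$ vanish. The sum over $i$ contributes $nN/\sigma^2=N^2/V_k$. Therefore
\begin{equation}\label{eq:score}
\E|S|^2\le N^2\Big(\frac1{V_k}+\frac{1+9N^{-1/2}}{r^2}\Big).
\end{equation}

Now fix the data and the other blocks, so that $\hat\theta_k$ is a constant vector. Integration by parts gives
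\[
\int_{\bbR^N}\langle\hat\theta_k-\theta_k,\nabla_{\theta_k}q\rangle\,d\theta_k=N\int_{\bbR^N}q\,d\theta_k .
\]
Integrating over the remaining variables yields $\E\langle\hat\theta_k-\theta_k,S\rangle=N$. Fubini's theorem applies here because both vectors are square integrable. By the Cauchy--Schwarz inequality and \eqref{eq:score},
\[
\E|\hat\theta_k-\theta_k|^2\ge\frac{N^2}{\E|S|^2}\ge\Big(\frac1{V_k}+\frac{1+9N^{-1/2}}{r^2}\Big)^{-1}.
\]
Summing over $k\in I$ completes the proof. \qed

\end{document}
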